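\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\bW}{\mathbf W}\newcommand{\bS}{\mathbb S}
\newcommand{\ac}{\mathrm{ac}}\newcommand{\f}{\mathrm f}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\corank}{corank}

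\title{Anticyclotomic Iwasawa theory of abelian varieties at primes of large monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11G10, 11S25}
\keywords{Anticyclotomic Iwasawa theory, abelian varieties, Selmer groups, growth numbers, additive reduction.}

\begin{document}

\begin{abstract}
We study Mazur's dichotomy between definite and indefinite anticyclotomic towers for abelian varieties that need not be of $\GL_2$-type. The prime $p$ splits in the imaginary quadratic field $K$, the local Galois image at $p$ is large, and the reduction may be additive. For abelian varieties over $\Q$ of any dimension with multiplication by $K$, we show that the Selmer corank has a growth number, which is at most the corank over $\Q$ and has the same parity. In the definite case, we show that the weak Leopoldt conjecture implies finite generation of the Mordell--Weil group over the whole tower. In the indefinite case, we show that the same conjecture implies growth number one for abelian surfaces. No modularity, Euler system or $L$-function is used. The main step is a local theorem on the Zariski density of Bloch--Kato subspaces. The local hypotheses hold for explicit families of Jacobians of unbounded dimension.
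\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$ and an imaginary quadratic field $K$ in which $p=v\bar v$ splits. Let $K_\ac$ be the anticyclotomic $\Zp$-extension of $K$, and let $K_n$ be its layer of degree $p^n$. This article bounds the growth of Mordell--Weil and Selmer groups of higher-dimensional abelian varieties along $K_\ac/K$.

For elliptic curves, Mazur \cite{Maz} predicted that this growth is decided by a sign: the rank stays bounded in the definite case, and each character of large order contributes once in the indefinite case. The necessary non-vanishing theorems are due to Greenberg \cite{Gre} and Rohrlich \cite{Roh} for curves with multiplication by $K$, and to Vatsal \cite{Vat} and Cornut \cite{Cor} in the other cases. Euler systems turn them into bounds for Selmer groups, as in the work of Bertolini--Darmon \cite{BD}. Lei--Neamti \cite{LN} recently carried this out at additive potentially ordinary primes; see also \cite{KMS} for recent work on Mazur's conjecture. These arguments need elliptic units or CM points, and do not reach beyond $\GL_2$. In higher dimension, Mazur--Rubin \cite{MR} proved lower bounds in the indefinite case. Upper bounds at non-ordinary primes, where Mazur's control theorem fails, were obtained in the cyclotomic tower by Lei--Ponsinet \cite{LP}. They assume good reduction, cotorsion of signed Selmer groups, and conditions on the Frobenius matrix.

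We say that an abelian variety $A/\Q$ of dimension $h\ge2$ is of \emph{unitary type} if there is an embedding $K\hookrightarrow\End(A_K)\otimes\Q$ compatible with the actions of $\Gal(K/\Q)$. Jacobians of curves $y^3=f(x)$ are examples, with $K=\Q(\sqrt{-3})$. The action of $K\otimes\Qp=\Qp\times\Qp$ splits $V_pA$ into two $G_K$-representations $V$ and $V'$ of dimension $h$. We consider the following hypotheses, the first for $A$ of unitary type and the others for any $A/\Q$.
\begin{itemize}
\item[(\textbf{big})] The Zariski closure of the image of $G_{K_v}$ in $\GL(V)$ contains $\SL(V)$.
\item[(\textbf{irr})] $V_pA$ is an absolutely irreducible representation of $\Gal(\overline{\Q}_p/\Qp^{\rm ab})$.
\item[(\textbf{Leop})] The $\Zp$-coranks of the fine Selmer groups of $A$ over the fields $K_n$ are bounded.
\end{itemize}
The fine Selmer group consists of the classes in $\Sel_{p^\infty}$ that vanish at all places above $p$. Hypothesis (\textbf{Leop}) is the weak Leopoldt conjecture for $A$ over $K_\ac$, and is expected to hold in every rank and for both signs. In our settings it holds as soon as the fine Selmer group over $K$ is finite (Lemma~\ref{lem:fine}).

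\begin{lthm}[Theorems \ref{thm:growth} and \ref{thm:def}]\label{A}
Let $A/\Q$ be of unitary type, assume \textup{(\textbf{big})}, and put $r=\corank\Sel_{p^\infty}(A/\Q)$.
\begin{itemize}
\item[i)] There is an integer $\rho$ with $0\le\rho\le r$ and $\rho\equiv r \pmod 2$ such that
\[\corank\Sel_{p^\infty}(A/K_n)=2\rho\,p^n+O(1).\]
\item[ii)] The closure of $A(K_n)$ in $A(K_n\otimes\Qp)$ has dimension at most $2p^n+O(1)$.
\item[iii)] If $r$ is even and \textup{(\textbf{Leop})} holds, then $A(K_\ac)$ is finitely generated.
\end{itemize}
\end{lthm}

The factor $2$ is $[K:\Q]$. Thus (ii) gives the bound predicted by Mazur's dichotomy whatever the rank, although the ambient group has dimension $2hp^n$.

\begin{lthm}[Theorem \ref{thm:indef}]\label{B}
Let $A/\Q$ be an abelian surface satisfying \textup{(\textbf{irr})} and \textup{(\textbf{Leop})}. If $\corank\Sel_{p^\infty}(A/K)$ is odd, then
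\[\corank\Sel_{p^\infty}(A/K_n)=p^n+O(1).\]
\end{lthm}

The local hypotheses can be imposed by congruence conditions that force additive reduction.

\begin{lcor}\label{C}
Let $q\ge5$ be a prime such that $p$ is a primitive root modulo $q$. Let $f\in\Z[x]$ be monic of degree $q$, Eisenstein at $p$, with Galois group $S_q$.
\begin{itemize}
\item[i)] Suppose that $q\equiv2$ and $p\equiv1\pmod 3$, and that $K=\Q(\sqrt{-3})$. Then Theorem~\ref{A} applies to the Jacobian of $y^3=f(x)$, which has dimension $q-1$. If $r$ is even and \textup{(\textbf{Leop})} holds, this curve has finitely many points over $K_\ac$.
\item[ii)] If $q=5$, then the Jacobian of $y^2=f(x)$ satisfies \textup{(\textbf{irr})}.
\end{itemize}
\end{lcor}

To prove Theorems~\ref{A} and \ref{B}, we regard the localization of the Selmer group at a character $\chi$ as the intersection of two Lagrangian subspaces of local cohomology. The global one varies algebraically over the Iwasawa algebra. We show that the Bloch--Kato one behaves in the opposite way: under (\textbf{big}), the subspaces $H^1_\f(K_v,V\otimes\chi^{-1})$ eventually leave every proper closed subset of the Grassmannian over that algebra (Corollary~\ref{cor:dense}). The intersection is then a generic one, which linear algebra and a parity argument determine. Two degenerate positions of the global Lagrangian remain, and the $p$-adic analytic subgroup theorem shows that they carry no new points.

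Our local theorem is a non-linear relative of the vanishing of universal norms, due to Coates--Greenberg \cite{CG} and in general to Berger \cite{Ber05}. Its proof starts from Colmez's description of $D^{\psi=0}$ \cite{Col}. We show that a relation among Bloch--Kato subspaces descends along every power of Frobenius, a device familiar from algebraic independence in characteristic $p$ \cite{AMP}. A form of Dwork's trick then turns the relation into a Galois-stable submodule.

These results fall short of the full conjecture in several ways. We do not prove (\textbf{Leop}). Our signs are Selmer parities rather than root numbers. The local hypotheses exclude potentially ordinary primes, so they complement those of \cite{LN}. Finally, among abelian varieties of dimension at least two with no extra endomorphisms, we treat only indefinite surfaces; Remark~\ref{rk:limit} explains why.

\section{Preliminaries}

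\subsection{Iwasawa algebras}
Put $\Gamma_\ac=\Gal(K_\ac/K)$, $\Lambda=\Zp[[\Gamma_\ac]]$ and $R=\Lambda[1/p]$. The ring $R$ is a principal ideal domain. Let $\kappa:G_K\to\Gamma_\ac\subset\Lambda^\times$ be the tautological character. The letter $\chi$ always denotes a finite-order character of $\Gamma_\ac$, and \emph{almost all} means all but finitely many. For a representation $V$, we write $V_\chi=V\otimes\chi^{-1}$, with coefficients in $\Qp(\chi)$.

Let $G=G_{\Qp}$ and $G'=\Gal(\overline{\Q}_p/\Qp^{\rm ab})$. Choose compatible primitive $p^n$-th roots of unity $\zeta_n$, and set $k_n=\Qp(\zeta_n)$ and $\Gamma=\Gal(k_\infty/\Qp)=\Zp^\times$. For $m\ge1$, the subgroup $\Gamma_m=1+p^m\Zp$ is topologically generated by $\gamma_m=\exp(p^m)$, and $\gamma_{m+1}=\gamma_m^p$. We have $G/G'=\Gamma\times{\rm Fr}^{\widehat\Z}$, where ${\rm Fr}$ is the arithmetic Frobenius. Identify $G$ with a decomposition group at $v$ or $\bar v$. Both primes ramify in $K_\ac$, so $\kappa$ maps $\Gamma_1$ isomorphically onto an open subgroup of $\Gamma_\ac$.

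\subsection{\texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}\label{s:phigamma}
For $0<\delta<1$, let $\cA_\delta$ be the ring of series $f=\sum_{j\in\Z}a_j\pi^j$ with $a_j\in\Zp$ and $j+v_p(a_j)/\delta\to\infty$ as $j\to-\infty$. It is complete for the valuation
\[w_\delta(f)=\min_j\,\bigl(j+v_p(a_j)/\delta\bigr).\]
When $\delta$ decreases, $\cA_\delta$ grows and $w_\delta(f)$ does not decrease. The union $\cA^\dagger$ of these rings is a discrete valuation ring with uniformizer $p$, and $\cA^\dagger/p^\nu=(\Z/p^\nu)((\pi))$. Write $\cA$ for its completion and $\cE^\dagger$ for its fraction field. An element of $\cA_\delta$ converges at $x$ when $0<v_p(x)\le\delta$. Hence a non-zero element of $\cE^\dagger$ has a well-defined non-zero value at $\zeta-1$ for almost all $\zeta\in\mu_{p^\infty}$.

As usual, $\varphi(\pi)=(1+\pi)^p-1$ and $\gamma(\pi)=(1+\pi)^\gamma-1$. Since $w_{\delta/p}(\varphi(\pi)/\pi^p-1)>0$, every $f\in\cA_{\delta/p}$ can be written uniquely as
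\begin{equation}\label{eq:dec}
f=\sum_{i=0}^{p-1}(1+\pi)^i\varphi(f_i),\qquad f_i\in\cA_\delta,\quad w_\delta(f_i)\ge w_{\delta/p}(f)/p-1,
\end{equation}
and $\psi(f)=f_0$.

Let $V$ be a direct summand, of dimension $h$, of the rational Tate module of an abelian variety over $\Qp$. Let $a$ and $b$ be the multiplicities of its Hodge--Tate weights $1$ and $0$. Fix a stable lattice $T\subset V$, and let $D$ be its \'etale $(\varphi,\Gamma)$-module over $\cA$. We use the following results of Fontaine and Cherbonnier--Colmez \cite{CC98,CC99}; see also \cite{Ber03}.
\begin{itemize}
\item[(D1)] There are $\delta_0$ and a basis $e_1,\dots,e_h$ of $D$ such that $\Gamma$ acts continuously on $D_\delta=\bigoplus\cA_\delta e_i$ for $\delta\le\delta_0$, and the matrix $P$ of $\varphi$ lies in $\GL_h(\cA_{\delta_0/p})$. We extend $w_\delta$ to $D_\delta$ by taking the minimum over coordinates.
\item[(D2)] There is an isomorphism of $\Zp[[\Gamma]]$-modules $D^{\psi=1}\cong\varprojlim_n H^1(k_n,T)$, written $z\mapsto(z_n)$. It exists, functorially, for every finitely generated $\Zp$-representation of $G$.
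\item[(D3)] After decreasing $\delta_0$, for $\delta\le\delta_0$ and $v_p(\zeta_n-1)\le\delta$ there are $\Gamma$-equivariant maps
\[\varepsilon_n:D_\delta\longrightarrow k_n\otimes{\rm Fil}^0D_{\rm dR}(V),\]
semilinear for $\pi\mapsto\zeta_n-1$, with $\varepsilon_{n+1}\circ\varphi=\varepsilon_n$. For $z\in D^{\psi=1}$ and large $n$, we have $\exp^*(z_n)=p^{-n}\varepsilon_n(z)$.
\end{itemize}
The map $\varepsilon_n$ is the constant term of $\varphi^{-n}$, which takes values in $k_n[[t]]\otimes D_{\rm dR}(V)$ because the weights are $0$ and $1$. By \cite[Example~3.11]{BK}, the kernel of $\exp^*$ is $H^1_\f$, which is also the image of the Kummer map.

\section{Local cohomology}\label{s:local}
Throughout this section, $V$ is as in \S\ref{s:phigamma}, with $h\ge2$, and is absolutely irreducible as a representation of $G'$. Then $H^0$ and $H^2$ vanish for every twist of $V$ by a character of $G$. Consequently
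\[\bW=H^1(G,T\otimes\Lambda(\kappa^{-1}))[1/p]\]
is free of rank $h$ over $R$, and its fibre at $\chi$ is $W_\chi=H^1(G,V_\chi)$. The subspace $F_\chi=H^1_\f(G,V_\chi)$ has dimension $a$.

Let $\bS$ be the Schur functor of a partition with at most $b$ rows. It preserves finite free modules over any commutative ring and commutes with base change \cite{ABW}, and $\bS(W_\chi/F_\chi)\ne0$.

\begin{theorem}\label{thm:local}
Suppose that $\bS(V)$ is an absolutely irreducible representation of $G'$. Then every non-zero element of $\bS(\bW)$ has non-zero image in $\bS(W_\chi/F_\chi)$ for almost all $\chi$.
\end{theorem}

\begin{corollary}\label{cor:dense}
Suppose that the Zariski closure of the image of $G$ contains $\SL(V)$. Let $\mathcal U$ be a non-empty open subset of the $R$-scheme $\Gr_a(\bW)$. Then $(\chi,F_\chi)\in\mathcal U$ for almost all $\chi$.
\end{corollary}
\begin{proof}
The complement of $\mathcal U$ lies in the zero locus of a non-zero section of $\mathcal O(d)$ for some $d\ge1$. These sections form the module $\bS(\bW)$ for the partition with $b$ rows of length $d$, and evaluation at $F_\chi$ is the map to $\bS(W_\chi/F_\chi)$. The group $G'$ is the closed commutator subgroup of $G$, so its image is Zariski dense in $\SL(V)$. Hence Theorem~\ref{thm:local} applies.
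\end{proof}

\subsection{The modules \texorpdfstring{$D_m$}{Dm}}
For $m\ge1$ and $\delta\le\delta_0$, put
\[D_{m,\delta}=(1+\pi)\varphi^m(D_\delta),\qquad D_m=\bigcup_\delta D_{m,\delta},\qquad e_i^{(m)}=(1+\pi)\varphi^m(e_i).\]
These modules are stable under $\Gamma_m$, and $D_{m+1}\subset D_m$. By \eqref{eq:dec} and (D1), we have a decomposition with bounded projections
\begin{equation}\label{eq:ind}
D_{\delta/p^m}^{\psi=0}=\bigoplus_{\sigma\in\Gamma/\Gamma_m}\sigma D_{m,\delta}.
\end{equation}
Part (i) of the next lemma is due to Colmez \cite[\S V.1]{Col}. We include the proof because (ii) needs the same estimate.

\begin{lemma}\label{lem:free}
There is $m_0$ such that the following hold for $m\ge m_0$ and $\delta\le\delta_0$.
\begin{itemize}
\item[i)] There is a continuous action $*_m$ of $\cA_\delta$ on $D_{m,\delta}$ in which $\pi$ acts as $\gamma_m-1$. For this action, the $e_i^{(m)}$ form a basis.
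\item[ii)] Define $P_m$ by $e_j^{(m+1)}=\sum_i(P_m)_{ij}*_me_i^{(m)}$. Then $P_m\in\GL_h(\cA^\dagger)$, and $P_m\to P$ in $M_h((\Z/p^\nu)((\pi)))$ for every $\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
Under the bijection $x\mapsto(1+\pi)\varphi^m(x)$, the operator $\gamma_m-1$ on $D_{m,\delta}$ corresponds to the operator
\[\tau_m=(1+\pi)^{c_m}\gamma_m-1,\qquad c_m=(\exp(p^m)-1)/p^m,\]
on $D_\delta$. As $m\to\infty$, the elements $(1+\pi)^{c_m}-(1+\pi)$, $\gamma_m(\pi)/\pi-1$ and $\gamma_me_i-e_i$ tend to zero for $w_{\delta_0}$. By the monotonicity of $w_\delta$, there are therefore numbers $N_m\to\infty$, independent of $\delta$, with
\[w_\delta(\tau_mx-\pi x)\ge w_\delta(x)+1+N_m\qquad(x\in D_\delta).\]
Once $N_m>0$, the operator $\tau_m$ is invertible, and $\tau_m^j-\pi^j$ raises $w_\delta$ by at least $j+N_m$ for all $j\in\Z$. Thus $f(\tau_m)$ converges for $f\in\cA_\delta$. The map $\sum f_ie_i\mapsto\sum f_i(\tau_m)e_i$ differs from the identity by an operator that raises $w_\delta$ by at least $N_m$. So it is bijective, and its inverse has the same property. This proves (i).

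Applying the inverse to $\varphi(e_j)$ gives $w_{\delta_0/p}(P_m-P)\ge w_{\delta_0/p}(P)+N_m$. This implies the convergence in (ii). In particular $\det P_m$ is non-zero modulo $p$ for large $m$.
\end{proof}

\subsection{Local conditions}
Let $m\ge m_0$, and let $\xi$ be a character of $\Gamma_m$ with kernel $\Gamma_n$, where $n-m$ is large. Write ${\rm pr}_\xi$ for the corresponding idempotent of $\Qp(\xi)[\Gamma_m/\Gamma_n]$, and define
\[F_{m,\xi}=\Bigl\{(c_i)\in\Qp(\xi)^h:\ \sum_ic_i\,{\rm pr}_\xi\,\varepsilon_n(e_i^{(m)})=0\Bigr\}.\]
For $f\in\cE^\dagger$ we abbreviate $f(\xi(\gamma_m)-1)$ to $f(\xi)$. If $v_p(\zeta_{n-m}-1)\le\delta$, then equivariance and continuity give
\begin{equation}\label{eq:ev}
{\rm pr}_\xi\,\varepsilon_n(f*_mx)=f(\xi)\,{\rm pr}_\xi\,\varepsilon_n(x)\qquad(f\in\cA_\delta,\ x\in D_{m,\delta}).
\end{equation}

\begin{lemma}\label{lem:restrict}
The following hold for almost all $\xi$.
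\begin{itemize}
\item[i)] Let $\tilde\xi$ be an extension of $\xi$ to a subgroup $\tilde\Gamma$ of $\Gamma$ containing $\Gamma_m$. A vector $c\in\overline{\Q}_p^{\,h}$ satisfies $\sum c_i\,{\rm pr}_{\tilde\xi}\,\varepsilon_n(e_i^{(m)})=0$ if and only if $c\in F_{m,\xi}\otimes\overline{\Q}_p$.
\item[ii)] If $\xi'=\xi|_{\Gamma_{m+1}}$, then $F_{m,\xi}=P_m(\xi)\bigl(F_{m+1,\xi'}\otimes_{\Qp(\xi')}\Qp(\xi)\bigr)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\varepsilon_n(e_i^{(m)})=\zeta_n\varepsilon_{n-m}(e_i)\in\zeta_nk_{n-m}\otimes{\rm Fil}^0D_{\rm dR}(V)$. The subspace $\zeta_nk_{n-m}$ of $k_n$ is $\Gamma_m$-stable, and its translates under $\Gamma/\Gamma_m$ are linearly independent. Since ${\rm pr}_{\tilde\xi}$ is a non-zero multiple of $\sum_{\sigma\in\tilde\Gamma/\Gamma_m}\tilde\xi(\sigma)^{-1}\sigma\,{\rm pr}_\xi$, we obtain (i). For (ii), apply (i) at level $m+1$ to the extension $\xi$ of $\xi'$, and use \eqref{eq:ev}.
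\end{proof}

We now compare these subspaces with $F_\chi$. Some care is needed, because $\kappa|_G$ differs from a cyclotomic character by an unramified twist. Take $m=m_0$. Choose a topological generator $\gamma_\ac$ of $\Gamma_\ac$ and $l\ge0$ with $\gamma_\ac^{p^l}=\kappa(\gamma_m)$, and embed $R$ in $\cE^\dagger$ by $\gamma_\ac\mapsto1+\pi$.

\begin{proposition}\label{prop:compare}
There is an isomorphism $\cE^\dagger\otimes_R\bW\cong(\cE^\dagger)^h$ whose specialization at almost every $\chi$ carries $F_\chi$ onto $F_{m,\xi}\otimes_{\Qp(\xi)}\Qp(\chi)$, where $\xi=\chi\circ\kappa|_{\Gamma_m}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the unramified variable.} Let $u=1+U\in\Zp[[U]]$ and $\Lambda_2=\Zp[[\Gamma]][[U]]$. Let $G$ act on $\Lambda_2$ so that $\gamma\in\Gamma$ acts by $\gamma^{-1}$ and ${\rm Fr}$ acts by $u^{-1}$. Choose a unit $\omega\in W(\overline{\mathbb F}_p)[[U]]$ with $\varphi(\omega)=u\omega$. If $O$ is a $\Zp[[U]]$-algebra that is finite over $\Zp$, then $\omega$ identifies the $(\varphi,\Gamma)$-module of the unramified twist $T\otimes O$ with $D\otimes O$, with Frobenius $u\varphi$. Applying (D2) to $O=\Zp[U]/U^j$ and passing to the limit gives
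\[H^1(G,T\otimes\Lambda_2)=D[[U]]^{\psi=u},\]
and likewise modulo $p$. The homomorphism $\Lambda_2\to\Lambda$ given by $\gamma\mapsto\kappa(\gamma)$ and $u\mapsto\kappa({\rm Fr})$ maps this module to $\bW$.

\emph{Step 2: uniform overconvergence.} By \eqref{eq:dec} and (D1), there is $C\ge0$ with $w_{\delta_0}(\psi x)\ge w_{\delta_0}(x)/p-C$ for $x\in D_{\delta_0}$. The same inequality holds for the quotient valuation on $D/p^\nu$. Suppose that $O$ is finite free over $\Zp$ and $x\in(D\otimes O)^{\psi=u}$. Multiplication by $u$ is an isometry, so $x\bmod p^\nu$ has valuation at least $-2C$ for every $\nu$. Fix $\delta<\delta_0$. It follows that $x\in D_\delta\otimes O$ and $w_\delta(x)\ge-2C$. In particular, the coefficients of any $z\in D[[U]]^{\psi=u}$ are bounded in $D_\delta$.

\emph{Step 3: coordinates.} For such $z$, the element $(1-u\varphi)z$ is killed by $\psi$. Fix representatives $\sigma$ for $\Gamma/\Gamma_m$. By \eqref{eq:ind} and Lemma~\ref{lem:free},
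\[(1-u\varphi)z=\sum_{j,\sigma,i}U^j\,\sigma\bigl(f_{j,\sigma,i}*_me_i^{(m)}\bigr)\]
for a unique bounded family $f_{j,\sigma,i}\in\cA_\delta$. Define $Y(z)\in(\cA^\dagger)^h$ by the convergent series
\[Y(z)_i=\sum_{j,\sigma}(\kappa({\rm Fr})-1)^j\,\kappa(\sigma)\,\varphi^l(f_{j,\sigma,i}).\]

Let $\chi$ have large order. Put $O=\Zp[\chi]$, $\eta=\chi\kappa({\rm Fr})$ and $\tilde\xi=\chi\kappa|_\Gamma$, and let $p^n$ be the conductor of $\tilde\xi$. The same recipe, followed by evaluation at $\chi$, defines an $O$-linear map $Y_\chi:(D\otimes O)^{\psi=\eta}\to\Qp(\chi)^h$. It sends the specialization of $z$ at $u=\eta$ to $Y(z)(\chi)$. For $x\in(D\otimes O)^{\psi=\eta}$, let $x(\chi)\in W_\chi$ be the associated class. We claim that
\begin{equation}\label{eq:two}
x(\chi)=0\ \Longrightarrow\ Y_\chi(x)=0,\qquad\qquad x(\chi)\in F_\chi\iff Y_\chi(x)\in F_{m,\xi}\otimes\Qp(\chi).
\end{equation}
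The first assertion holds because $Y_\chi$ factors through the $\tilde\xi$-coinvariants of Iwasawa cohomology, and these inject into $W_\chi$ after inverting $p$.

For the second, apply (D3) to the unramified twist of $V$ by $\eta^{-1}$. It gives $\exp^*(x_{n'})=(p\eta)^{-n'}\varepsilon_{n'}(x)\,\omega$ for large $n'$. Both sides are compatible with traces, so the formula holds whenever $v_p(\zeta_{n'}-1)\le\delta$. By Step~2, this range does not depend on $\eta$. Hence $x(\chi)\in F_\chi$ if and only if ${\rm pr}_{\tilde\xi}\,\varepsilon_n(x)=0$. The element $\varepsilon_n(\varphi x)=\varepsilon_{n-1}(x)$ is killed by ${\rm pr}_{\tilde\xi}$, so \eqref{eq:ev} gives
\[{\rm pr}_{\tilde\xi}\,\varepsilon_n(x)={\rm pr}_{\tilde\xi}\,\varepsilon_n\bigl((1-\eta\varphi)x\bigr)=\sum_iY_\chi(x)_i\,{\rm pr}_{\tilde\xi}\,\varepsilon_n(e_i^{(m)}).\]
The claim now follows from Lemma~\ref{lem:restrict}(i).

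\emph{Step 4: a basis.} Let $y_i$ be the reduction modulo $p$ of $\pi^N*_me_i^{(m)}$. For $N$ large, $\varphi^j(y_i)\to0$ in $D/p$ as $j\to\infty$. Then $\bar z_i=\sum_{j\ge0}u^j\varphi^j(y_i)$ lies in $(D/p)[[U]]^{\psi=u}$ and satisfies $(1-u\varphi)\bar z_i=y_i$. The obstruction to lifting $\bar z_i$ lies in $H^2(G,T\otimes\Lambda_2)$. This group is finite by local duality, since $V^*(1)$ has no $G'$-invariants. It is therefore killed by a power of $\gamma_m-1$. After increasing $N$, we obtain $z_i\in D[[U]]^{\psi=u}$ lifting $\bar z_i$.

The matrix with columns $Y(z_i)$ is congruent to the scalar $\pi^N$ modulo $p$, so it lies in $\GL_h(\cA^\dagger)$. By the first part of \eqref{eq:two}, the classes $z_i(\chi)$ form a basis of $W_\chi$ for almost all $\chi$. Hence the $z_i$ form a basis of $\cE^\dagger\otimes\bW$. By the second part, $z_i\mapsto Y(z_i)$ is the required isomorphism.
\end{proof}

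\subsection{Descent along Frobenius}
For a submodule $N$ of a standard free module, let $\varphi^*N$ be the span of the vectors obtained by applying $\varphi$ to the coordinates of elements of $N$.

\begin{lemma}\label{lem:rigid}
Let $L$ be a stable lattice of rank $d$ in a representation of $G$ that is absolutely irreducible under $G'$. Let $Q\in\GL_d(\cA)$ be a Frobenius matrix of its $(\varphi,\Gamma)$-module. Suppose that $Q_m\in\GL_d(\cA)$ tends to $Q$ modulo every $p^\nu$, and that $N_m\subset\cA^d$ are direct summands with $N_m=Q_m\,\varphi^*N_{m+1}$ for $m\ge m_0$. Then $N_m$ is $0$ or $\cA^d$.
\end{lemma}
\begin{proof}
By Burnside's theorem, the image of $\Zp[G']$ contains $p^{\nu-1}\End(L)$ for some $\nu\ge1$. We work modulo $p^\nu$, and put $\cA^+=(\Z/p^\nu)[[\pi]]$. Note that $\varphi(\pi^j\cA^+)\subset\pi^{p(j-\nu)}\cA^+$.

Choose $c\ge0$ such that $Q^{-1}$, and $Q_m$ for all large $m$, have entries in $\pi^{-c}\cA^+$. Choose $j$ with $p(j-\nu)-2c>j$. For large $m$ we have $Q_mQ^{-1}\in1+\pi^jM_d(\cA^+)$. The map $\Phi_m(B)=Q_m\varphi(B)Q^{-1}$ then preserves $1+\pi^jM_d(\cA^+)$, and it raises the $\pi$-adic order of differences by at least one. Hence
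\[B_m=\lim_{i\to\infty}\Phi_m\circ\dots\circ\Phi_{m+i}(1)\]
exists and satisfies $B_mQ=Q_m\varphi(B_{m+1})$. The summands $N'_m=B_m^{-1}N_m$ therefore satisfy $N'_m=Q\,\varphi^*N'_{m+1}$.

Let $\cA^{\rm ur}$ be the maximal unramified extension of $\cA$. Over $\cA^{\rm ur}/p^\nu$, the $(\varphi,\Gamma)$-module becomes $L\otimes\cA^{\rm ur}/p^\nu$, with $\varphi$ acting on the second factor. So the $N'_m$ define points $x_m$ of a Grassmannian of $L$ with $x_m=\varphi(x_{m+1})$. These points lie in a common standard affine chart, and their coordinates lie in $\bigcap_i\varphi^i(\cA^{\rm ur}/p^\nu)$. This intersection is $W(\overline{\mathbb F}_p)/p^\nu$. Indeed, an element of $\mathbb F_p((\pi))^{\rm sep}$ that is a $p^i$-th power for every $i$ lies in $\overline{\mathbb F}_p$, and the general case follows by induction on $\nu$.

Thus $x_m$ comes from a direct summand $X$ of $L\otimes W(\overline{\mathbb F}_p)/p^\nu$. The group $G'$ acts trivially on $N'_m$ and on $W(\overline{\mathbb F}_p)$, so it preserves $X$. If $X\ne0$, our choice of $\nu$ shows that $X$ contains $p^{\nu-1}L$. A direct summand with this property is the whole module.
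\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that a non-zero $Z\in\bS(\bW)$ has zero image in $\bS(W_\chi/F_\chi)$ for all $\chi$ in an infinite set $\mathcal X$. For $m\ge m_0$, let $\mathcal X_m$ be the infinite set of characters $\chi\kappa|_{\Gamma_m}$ with $\chi\in\mathcal X$. Let $\cN_m$ be the set of elements of $\bS((\cE^\dagger)^h)$ whose value at $\xi$ has zero image in $\bS(\Qp(\xi)^h/F_{m,\xi})$ for almost all $\xi\in\mathcal X_m$. This is an $\cE^\dagger$-subspace. It is proper, because $F_{m,\xi}$ has codimension $b$ for almost all $\xi$ by Proposition~\ref{prop:compare} and Lemma~\ref{lem:restrict}(ii).

We claim that
\begin{equation}\label{eq:chain}
\cN_m=\bS(P_m)\,\varphi^*\cN_{m+1}.
\end{equation}
By \eqref{eq:dec}, any element of $\bS((\cE^\dagger)^h)$ has the form $\bS(P_m)\sum_{i=0}^{p-1}(1+\pi)^i\varphi(Z_i)$. Put $\xi'=\xi|_{\Gamma_{m+1}}$, and let $\bar Z_i(\xi')$ be the image of $Z_i(\xi')$ in the $\Qp(\xi')$-vector space $\bS(\Qp(\xi')^h/F_{m+1,\xi'})$. By Lemma~\ref{lem:restrict}(ii), our element has zero image at $\xi$ if and only if
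\[\sum_{i=0}^{p-1}\xi(\gamma_m)^i\otimes\bar Z_i(\xi')=0.\]
When $\xi'\neq1$, the powers $\xi(\gamma_m)^i$ are linearly independent over $\Qp(\xi')$. So the equation holds if and only if every $\bar Z_i(\xi')$ vanishes. This proves \eqref{eq:chain}.

Next transport $Z$ by Proposition~\ref{prop:compare}, and write it as $\sum_{0\le i<p^l}(1+\pi)^i\varphi^l(Z_i)$. The same argument shows that every $Z_i$ lies in $\cN_{m_0}$. Hence $\cN_{m_0}\ne0$.

The intersections of the $\cN_m$ with $\bS((\cA^\dagger)^h)$ are direct summands, and they again satisfy \eqref{eq:chain}. Their completions contradict Lemma~\ref{lem:rigid}, applied with $L=\bS(T)$, $Q=\bS(P)$ and $Q_m=\bS(P_m)$.
\end{proof}

\section{Selmer groups}

\subsection{The global Lagrangian}\label{s:global}
We treat two settings together. In the first, $A$ is of unitary type and satisfies (\textbf{big}), and $V$ is as in the introduction. In the second, $A$ is a surface satisfying (\textbf{irr}), and $V=V_pA|_{G_K}$. Let $\tau$ be a complex conjugation.

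In both settings, ${\rm Ind}_K^\Q V=V\oplus V'$ has a perfect alternating $G_\Q$-pairing into $\Qp(1)$ for which both summands are isotropic. In the first setting, take a polarization $\lambda_0$ over $\Q$ and an endomorphism $\alpha\in K$ with $\alpha^2=-N<0$. Then $N\lambda_0+\alpha^\vee\lambda_0\alpha$ is a polarization over $\Q$ whose Rosati involution sends $\alpha$ to $-\alpha$, and we use its Weil pairing. In the second, we use $\langle(x,y),(x',y')\rangle=e(x,y')+e(y,x')$, where $e$ is a Weil pairing. Since $\tau$ inverts $\kappa$, the pairing extends $R$-bilinearly to ${\rm Ind}_K^\Q(V\otimes R(\kappa^{-1}))$.

The results of \S\ref{s:local} apply at both $v$ and $\bar v$. We keep the notation $\bW,W_\chi,F_\chi,a,b$ for the objects at $v$. Local duality identifies the corresponding module at $\bar v$ with $\bW^*$, and $H^1_\f(K_{\bar v},V_\chi)$ with $F_\chi^\perp$. Our pairing is alternating, so the cup product on $\bW\oplus\bW^*$ is symmetric. It is the form attached to the split quadratic form $(x,x^*)\mapsto x^*(x)$.

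Let $S$ be a finite set of places of $\Q$ containing $p$, $\infty$, the primes of bad reduction and the primes ramified in $K$. The complex $R\Gamma(G_{K,S},T\otimes\Lambda(\kappa^{-1}))[1/p]$ is perfect and commutes with specialization. Its fibres have cohomology only in degrees $1$ and $2$. So it is represented by a matrix $d$ placed in these degrees, and localization at $p$ is represented by a matrix $\lambda$:
\[d:R^{n_1}\longrightarrow R^{n_2},\qquad\lambda:R^{n_1}\longrightarrow\bW\oplus\bW^*.\]
At a finite place $w\nmid p$, all cohomology groups of $V_\chi$ vanish, because $A$ has finite torsion over every finite extension of $K_w$. Therefore
\begin{equation}\label{eq:sel}
\Sel(\chi):=H^1_\f(K,V_\chi)=\{c\in\ker d(\chi):\ \lambda(\chi)c\in F_\chi\oplus F_\chi^\perp\}.
\end{equation}
By Poitou--Tate duality, $H_\chi=\lambda(\chi)(\ker d(\chi))$ is a Lagrangian subspace of $W_\chi\oplus W_\chi^*$. The image of $\Sel(\chi)$ under localization is
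\[I_\chi=H_\chi\cap(F_\chi\oplus F_\chi^\perp).\]

Over ${\rm Frac}(R)$, put $W=\bW\otimes{\rm Frac}(R)$, $H=\lambda(\ker d)$ and $s=\dim(\ker d\cap\ker\lambda)$. For almost all $\chi$, the space $H$ specializes to $H_\chi$, compatibly with intersections and projections to $W$ and $W^*$. In particular $H$ is Lagrangian, and
\begin{equation}\label{eq:s}
\dim\Sel(\chi)=s+\dim I_\chi\quad\text{for almost all }\chi.
\end{equation}
Finally, $\dim_{\Qp}H^1_\f(K_n,V)$ is the sum of $\dim\Sel(\chi)$ over the characters of $\Gal(K_n/K)$. This sum equals $\corank\Sel_{p^\infty}(A/K_n)$ in the second setting. In the first it is half that corank, since $\tau$ exchanges $V$ and $V'$.

\begin{lemma}\label{lem:fine}
Hypothesis \textup{(\textbf{Leop})} is equivalent to $s=0$. It holds if the fine Selmer group of $A$ over $K$ is finite.
\end{lemma}
\begin{proof}
Up to the factor $2$ above, the fine Selmer corank over $K_n$ is the sum of the numbers $\dim(\ker d(\chi)\cap\ker\lambda(\chi))$. Each of them is at least $s$, and almost all equal $s$.
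\end{proof}

\subsection{Parity}
The following argument is Nekov\'a\v r's; compare also \cite{MR}.

\begin{lemma}\label{lem:parity}
For every $\chi$ we have $\dim I_\chi\equiv\dim(H_\chi\cap W_\chi)+b\pmod2$. The parity of $\dim\Sel(\chi)$ is independent of $\chi$.
\end{lemma}
\begin{proof}
For three Lagrangians in a split quadratic space of dimension $2h$, the dimensions of the three pairwise intersections add up to $h$ modulo $2$. Applying this to $H_\chi$, $W_\chi$ and $F_\chi\oplus F_\chi^\perp$ gives the first assertion. Hence
\[\dim\Sel(\chi)\equiv\dim\Sel^v(\chi)+b\pmod 2,\]
where $\Sel^v(\chi)$ is defined by no condition at $v$ and the zero condition at $\bar v$.

Now $\Sel^v(\chi)$ is the first cohomology group of the fibre at $\chi$ of a Selmer complex with Greenberg local conditions. Its coefficient module is ${\rm Ind}_K^\Q(T\otimes\Lambda(\kappa^{-1}))$. The condition at $p$ is given by the isotropic summand $T\otimes\Lambda(\kappa^{-1})$, and the conditions elsewhere are zero. Localize at the height-one prime $\ker\chi$. The alternating pairing on the coefficients becomes perfect, the summand becomes Lagrangian, and the local cohomology away from $p$ vanishes. Under these conditions, the generalized Cassels--Tate pairing on the torsion submodule of $H^2$ is non-degenerate and alternating \cite[\S10.2]{Nek}. That submodule therefore has an even number of cyclic factors. It follows that $\dim\Sel^v(\chi)$ is congruent modulo $2$ to the generic rank of $H^1$.
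\end{proof}

\subsection{Generic intersections}
Let $W_1=H\cap W$, and let $W_2$ be the projection of $H$ to $W$. Since $H$ is Lagrangian, $H\cap W^*=W_2^\perp$, and the projection of $H$ to $W^*$ is $W_1^\perp$. The formula
\[\beta(x,y)=x^*(y),\qquad(x,x^*)\in H,\quad y\in W_2,\]
defines an alternating form on $W_2$ with radical $W_1$.

\begin{proposition}\label{prop:three}
Let $A$ be of unitary type and assume \textup{(\textbf{big})}. At least one of the following holds.
\begin{itemize}
\item[i)] For almost all $\chi$, every class in $\Sel(\chi)$ vanishes at $v$.
\item[ii)] For almost all $\chi$, every class in $\Sel(\chi)$ vanishes at $\bar v$.
\item[iii)] For almost all $\chi$, we have $\dim I_\chi\le1$.
\end{itemize}
\end{proposition}
\begin{proof}
For $F\in\Gr_a(W)$, put $I(F)=H\cap(F\oplus F^\perp)$.

If $\dim W_2\le b$, there is $F$ with $F\cap W_2=0$. This condition forces $I(F)\subset W^*$.

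If $\dim W_1\ge b$, there is $F$ with $F+W_1=W$. This condition forces $I(F)\subset W$.

Otherwise $j=\dim W_2-b$ satisfies $0<j<\dim W_2/W_1$. Choose $F_0\subset W_2$ of dimension $j$ on which $\beta$ has a radical of dimension at most one. Let $F$ be the sum of $F_0$ and a complement of $W_2$ in $W$. Then $\dim F=a$ and $I(F)\cap W^*=(F+W_2)^\perp=0$. Projection to $W$ embeds $I(F)$ in the radical of $\beta|_{F_0}$, so $\dim I(F)\le1$.

Each of the conditions $F\cap W_2=0$, $F+W_1=W$ and $\dim I(F)\le1$ is open. The relevant one therefore spreads out to a non-empty open subset of $\Gr_a(\bW)$. By Corollary~\ref{cor:dense}, it holds at $(\chi,F_\chi)$ for almost all $\chi$.
\end{proof}

\section{Main theorems}

\subsection{Growth numbers}
\begin{theorem}\label{thm:growth}
Let $A$ be of unitary type, assume \textup{(\textbf{big})}, and put $r=\corank\Sel_{p^\infty}(A/\Q)$. There is an integer $\rho$ with $0\le\rho\le r$ and $\rho\equiv r\pmod2$ such that $\corank\Sel_{p^\infty}(A/K_n)=2\rho p^n+O(1)$.
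\end{theorem}
\begin{proof}
By Shapiro's lemma, $r=\dim\Sel(1)$. The right-hand side of \eqref{eq:sel} makes sense at every point of the irreducible scheme $\Gr_a(\bW)$, as the kernel of the fibre of a map of vector bundles. Its dimension takes its minimum value $\rho$ on a non-empty open set. Evaluating at $(1,F_1)$ gives $\rho\le r$. By Corollary~\ref{cor:dense}, $\dim\Sel(\chi)=\rho$ for almost all $\chi$. Lemma~\ref{lem:parity} gives the congruence, and summing over $\chi$ gives the formula.
\end{proof}

\subsection{The definite case}
We use the $p$-adic analytic subgroup theorem in the following form \cite{FP}. Let $A$ be an abelian variety over $\overline\Q\subset\overline{\Q}_p$, and let $\mathfrak h\subset\Lie A$ be a $\overline\Q$-subspace. If a point of $A(\overline\Q)$ of infinite order has its $p$-adic logarithm in $\mathfrak h\otimes\overline{\Q}_p$, then $\mathfrak h$ contains the Lie algebra of a non-zero abelian subvariety.

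\begin{lemma}\label{lem:degenerate}
In cases \textup{(i)} and \textup{(ii)} of Proposition~\ref{prop:three}, the rank of $A(K_n)$ is bounded.
\end{lemma}
\begin{proof}
First note that $a,b\ge1$. Otherwise a Tate twist of $V$ would have all Hodge--Tate weights zero at $v$. It would then have finite inertia image \cite{Sen}, contrary to (\textbf{big}). The two cases are thus symmetric, and we treat (i).

Let $n$ be large, and let $x\in A(K_n)$ have trace zero to $K_{n-1}$. Its Kummer class in $H^1(K_n,V)$ is a sum of classes in groups $\Sel(\chi)$ with $\chi$ of order $p^n$. So it vanishes at every place $w$ above $v$. This means that $\log_w(x)$ has zero component in the $a$-dimensional eigenspace for $K$ in $\Lie A$ that corresponds to $V$. Hence $\log_w(x)$ lies in the other eigenspace $\mathfrak h$, which is a proper subspace defined over $K$.

Suppose that $x$ has infinite order. Then $\mathfrak h\supset\Lie B$ for a non-zero abelian subvariety $B\subset A_{\overline\Q}$. Replacing $B$ by $B+\alpha B$, with $\alpha$ as in \S\ref{s:global}, we may assume that $K$ acts on $B$ up to isogeny. Then $V\cap V_pB$ has dimension $\dim B$, with $0<\dim B<h$, and is stable under an open subgroup of $G_K$. This contradicts (\textbf{big}). So $x$ is torsion, and $A(K_n)$ and $A(K_{n-1})$ have the same rank.
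\end{proof}

\begin{theorem}\label{thm:def}
Let $A$ be of unitary type and assume \textup{(\textbf{big})}. The closure of $A(K_n)$ in $A(K_n\otimes\Qp)$ has dimension at most $2p^n+O(1)$. If $r$ is even and \textup{(\textbf{Leop})} holds, then $A(K_\ac)$ is finitely generated.
\end{theorem}
\begin{proof}
The dimension of the closure is that of the image of $A(K_n)\otimes\Qp$ in $\bigoplus_{w\mid p}H^1_\f(K_{n,w},V_pA)$. In cases (i) and (ii) of Proposition~\ref{prop:three}, it is bounded by Lemma~\ref{lem:degenerate}. In case (iii), it is at most $2\sum_\chi\dim I_\chi\le2p^n+O(1)$.

Now assume that $r$ is even and that (\textbf{Leop}) holds. By \eqref{eq:s} and Lemmas~\ref{lem:fine} and \ref{lem:parity}, $\dim\Sel(\chi)=\dim I_\chi$ is even for almost all $\chi$. In case (iii), this forces $\Sel(\chi)=0$ for almost all $\chi$. So the rank of $A(K_n)$ is bounded in all three cases.

A prime that is inert in $K$ splits completely in $K_\ac/K$. Hence $K_\ac$ embeds in a local field, and $A(K_\ac)_{\rm tor}$ is finite, say of order $t$. Choose $n$ for which the rank of $A(K_n)$ is maximal. For $x\in A(K_\ac)$ and $\sigma\in\Gal(K_\ac/K_n)$, the point $\sigma x-x$ is torsion. Therefore $tA(K_\ac)\subset A(K_n)$, and $A(K_\ac)$ is finitely generated.
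\end{proof}

\subsection{The indefinite case}
\begin{theorem}\label{thm:indef}
Let $A/\Q$ be an abelian surface satisfying \textup{(\textbf{irr})} and \textup{(\textbf{Leop})}, with $\corank\Sel_{p^\infty}(A/K)$ odd. Then $\dim\Sel(\chi)=1$ for almost all $\chi$. In particular, $\corank\Sel_{p^\infty}(A/K_n)=p^n+O(1)$.
\end{theorem}
\begin{proof}
Here $h=4$ and $a=b=2$. By \eqref{eq:s} and Lemmas~\ref{lem:fine} and \ref{lem:parity}, $\dim\Sel(\chi)=\dim I_\chi$ is odd for almost all $\chi$, and $\dim(H\cap W)$ is odd.

Since $V$ extends to $G_\Q$, conjugation by $\tau$ identifies the cohomology of $V_\chi$ with that of $V_{\chi^{-1}}$ and exchanges $v$ and $\bar v$. Moreover, $\chi^{-1}$ is conjugate to $\chi$ over $\Qp$. Hence $H\cap W$ and $H\cap W^*$ have the same dimension. As $\dim H=4$, both are lines.

Let $z\in\bW^*$ span $H\cap W^*$. Apply Theorem~\ref{thm:local} at $\bar v$, with $\bS$ the identity functor. It shows that $z(\chi)\notin F_\chi^\perp$ for almost all $\chi$. Hence $I_\chi\cap W_\chi^*=0$ for almost all $\chi$, and then $I_\chi$ embeds in the plane $F_\chi$. Its dimension is odd, so it equals one.
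\end{proof}

\begin{remark}\label{rk:limit}
If $\dim A\ge2$ and $V=V_pA$, the Weil pairing makes the Schur functors used in Corollary~\ref{cor:dense} reducible. Our method then cannot exclude that the subspaces $F_\chi$ are isotropic for the global form $\beta$. For an indefinite surface, parity removes this possibility. For a definite surface, and in higher dimension, it does not.
\end{remark}

\subsection{Arithmetic applications}
\begin{proposition}\label{prop:ex}
Let $m\in\{2,3\}$, and let $q\ge5$ be a prime. Suppose that $p\equiv1\pmod m$ and that $p$ is a primitive root modulo $q$. Let $f\in\Z[x]$ be monic of degree $q$ and Eisenstein at $p$. Let $J$ be the Jacobian of $y^m=f(x)$, and assume that $\End(J_{\overline\Q})=\Z[\mu_m]$. Let $V$ be $V_pJ$ if $m=2$, and one of the two eigenspaces of $\mu_3$ in $V_pJ$ if $m=3$. Then $V$ is absolutely irreducible under every open subgroup of $G$.
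\end{proposition}
\begin{proof}
We have $\dim V=q-1$. Let $L$ be the completion of $\Qp^{\rm ur}(\varpi)$, where $\varpi^{mq}=f(0)$. The substitution $x=\varpi^mX$, $y=\varpi^qY$ shows that the curve has good reduction over $L$, with special fibre $Y^m=X^q+1$. Let $J_0$ be the Jacobian of this fibre. Inertia acts on $J_0$ through the automorphism group $\mu_{mq}$ of the fibre, which gives $J_0$ complex multiplication by $\Q(\mu_{mq})$.

The Weil--Deligne representation of $V$ therefore restricts on inertia to a sum of $q-1$ distinct characters. Frobenius permutes them transitively, because $p$ is a primitive root modulo $q$. Hence $V$ is absolutely irreducible under $G$, and semisimple under every open subgroup. Let $\mathcal B$ be the semisimple algebra of endomorphisms of $V$ that commute with some open subgroup. We must show that $\mathcal B=\Qp$.

Let $\mathcal G$ be the $p$-divisible group over $\mathcal O_L$ that corresponds to $V$, with special fibre $\mathcal G_0$. By Tate's full faithfulness theorem \cite{Tat}, $\mathcal B$ embeds in $\End(\mathcal G_0)\otimes\Q$. Inertia acts on $\mathcal B$ through conjugation by $\mu_{mq}$, and so through a cyclic group of order dividing $q$. The invariants commute with the field $\Qp(\mu_q)$, whose degree is the height of $\mathcal G_0$. So they form a subfield of $\Qp(\mu_q)$.

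Suppose that this subfield is larger than $\Qp$. Then it contains a subfield $E\ne\Q$ of $\Q(\mu_q)$, and an order of $E$ acts on $\mathcal G$. Since $E$ is stable under complex conjugation, duality shows that an order of $E$ acts on all of $J[p^\infty]$, lifting its action on $J_0$. By the Serre--Tate theorem, $E$ embeds in $\End(J_{\overline\Q})\otimes\Q=\Q(\mu_m)$, which is impossible.

Thus a cyclic group of order dividing $q$ acts on $\mathcal B\otimes\overline{\Q}_p$ with only scalar invariants. It must permute the simple factors transitively. Each factor is one-dimensional, because an automorphism of a larger matrix algebra is inner and fixes a non-scalar element. The number of factors divides $q$ and is at most $\dim V=q-1$. Hence $\mathcal B=\Qp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Since $f$ has Galois group $S_q$ with $q\ge5$, Zarhin's theorems \cite{Zar00,Zar04} give $\End(J_{\overline\Q})=\Z[\mu_m]$ for $m=2,3$. Let $\mathbf G$ be the identity component of the Zariski closure of the image of $G$ in $\GL(V)$. By Proposition~\ref{prop:ex}, $\mathbf G$ acts absolutely irreducibly. So it is reductive with scalar centre, and its derived group also acts absolutely irreducibly. That derived group lies in the Zariski closure of the image of $G'$. Taking $m=2$ and $q=5$ proves (ii).

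Let $m=3$ and $q\equiv2\pmod3$. The two eigenspaces of $\mu_3$ on regular differentials have dimensions $(q-2)/3$ and $(2q-1)/3$, which are positive and coprime. Serre \cite{Ser} proved that $\mathbf G=\GL(V)$ whenever $\mathbf G$ acts absolutely irreducibly and the Hodge--Tate weights are $0$ and $1$ with positive coprime multiplicities. Hence (\textbf{big}) holds.

If $r$ is even and (\textbf{Leop}) holds, Theorem~\ref{thm:def} gives $J(K_\ac)=J(K_n)$ for some $n$. The curve embeds in $J$ by means of its rational point at infinity, so all its $K_\ac$-points are defined over $K_n$. They are finite in number by Faltings' theorem.
\end{proof}

\end{document}
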